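\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{teo}{Theorem}

\begin{document}

\begin{center}
\Large
{\bf Level repulsion exponents of real random matrices of arbitrary
dimension with singular distributions of the matrix elements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}

\noindent
{\bf Abstract:}
We determine the small $S$ behaviour of the level spacing distribution
$P(S)$ for real $N\times N$ random matrices, symmetric or not, whose
independent elements may have integrable power law singularities at zero.
For regular diagonal elements and any connected pattern of non-diagonal
elements, the repulsion exponent is $\rho=\min(1,\gamma)$, where $\gamma$ is
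the value of an explicit linear program. For symmetric matrices $\gamma$ is
the weight of a minimal cut of the coupling graph. If $\gamma<1$ we also
obtain the exact power of the logarithmic correction. For full symmetric
matrices with singularities $|x|^{-\mu_d}$ on the diagonal and $|x|^{-\mu_b}$
off it, we prove $\rho=\min\{1,\,(N-1)(1-\mu_b),\,(N-1)(1-\mu_b)+1-2\mu_d\}$.
Non-symmetric tridiagonal matrices with regular elements, positive off the
diagonal, obey $P(S)\asymp S^2\ln^{2N-3}(1/S)$. These results extend the
repulsion laws found by Grossmann and Robnik for $N=2$ to every $N$.

\section{Introduction}

Two levels of a real symmetric matrix coincide when two real conditions are
met. This counting, due to von Neumann and Wigner \cite{vNW}, suggests
$P(S)\propto S^\rho$ with $\rho=1$. It presupposes that the distribution of
the matrix does not favour the degenerate configurations. Nearly integrable
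Hamiltonians have many very small couplings, and the sparsed banded matrices
introduced to model them show fractional exponents numerically \cite{PR}.

Grossmann and Robnik \cite{GR} derived such exponents for $2\times2$ symmetric
matrices. If the half difference of the diagonal elements and the non-diagonal
element have densities $\propto|x|^{-\mu_a}$ and $\propto|x|^{-\mu_b}$ near
zero, then $\rho=1-\mu_a-\mu_b$. For non-normal Gaussian $2\times2$ matrices
they found $\rho=1$, and $P(S)\propto S^2\ln(1/S)$ if the non-diagonal
elements are positive \cite{GR,GR0}. They left non-Gaussian non-normal
ensembles open. Further $2\times2$ ensembles are solved in \cite{BS,KA}, and a
fractional law is obtained from a model of tunneling couplings in \cite{BKLM}.

For larger matrices, the tridiagonal models of \cite{DE} realize every
positive exponent, but they rely on specially tuned distributions. Upper
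bounds on the probability of a small spacing are known for diagonal disorder
\cite{Min}, for Wigner and sparse symmetric matrices \cite{ESY,BEYY,NTV,LL},
and for real non-symmetric matrices with bounded densities \cite{BGKS,JSS}.
These works aim at large $N$ and do not identify the exponent produced by
singular densities. We know of no earlier determination of this exponent for
general $N$.

We first treat regular diagonal elements with an arbitrary coupling pattern,
where each coupling has its own singularity. The exponent is governed by the
cheapest way of interrupting a round trip between two basis states. For
example, a symmetric band matrix of half bandwidth $M$ has
$\rho=\min\{1,M(1-\mu_b)\}$, and its non-normal counterpart has
$\rho=\min\{1,2M(1-\mu_b)\}$. Second, we admit singular diagonal elements in
full symmetric matrices. Third, we consider a sign constraint. The precise
statements are Theorems \ref{A}, \ref{B} and \ref{C}.

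Several of our tools are standard. Averaging over two diagonal elements goes
back to Minami \cite{Min}, and the use of moments of order below one to
Aizenman and Molchanov \cite{AM}. Real and complex eigenvalue pairs are
treated separately, as in \cite{BGKS,JSS}. The growth process in section
\ref{cuts} is that of Kulkarni \cite{Kul}.

\section{General real $N$-dimensional matrices}

\subsection{Level spacing statistics}

Fix $N\ge2$. The matrix $H$ has independent diagonal elements $h_i$ and
non-diagonal elements $x_e$, $e\in\cE$. All other elements vanish. In the
{\em symmetric class}, $\cE$ is the edge set of a connected graph on
$\{1,\dots,N\}$ and $H_{ij}=H_{ji}=x_{\{i,j\}}$. In the {\em non-normal
class}, $\cE$ is the edge set of a strongly connected directed graph and
$H_{ij}=x_{(i,j)}$.

We say that a density $g$ has {\em index} $\alpha=1-\mu\in(0,1]$ if, for some
constants $0<c_0\le1$ and $C_0$,
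\be\label{index}
c_0|x|^{\alpha-1}\,{\bf 1}_{|x|\le c_0}\le g(x)\le
C_0|x|^{\alpha-1}e^{-c_0|x|}.
\ee
The centred Gaussian, box and exponential densities have index $1$ and are
called regular. The singular densities of \cite{GR} have index $1-\mu$. Let
$a_i$ be the index of $h_i$ and $\alpha_e$ that of $x_e$.

We denote by $\delta(H)=\min_{k\ne l}|\la_k-\la_l|$ the smallest level spacing
and by $P(S)$ its density. For $N=2$ this is the function studied in
\cite{GR}. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also
$g\lesssim f$. Constants may depend on the ensemble, including $N$, and on
auxiliary exponents. All statements refer to small $S$ or $s$, and
$L=\ln(1/s)$. Paths are always self-avoiding.

Give each edge a length $w_e\ge0$, and let $D_{pq}(w)$ be the length of the
shortest path from $p$ to $q$. For $p\neq q$ put
\be\label{LP}
\gamma_{pq}=\min\Big\{\sum_e\alpha_ew_e:\ w\ge0,\ D_{pq}(w)+D_{qp}(w)\ge2\Big\}.
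\ee
This is a linear program, with one inequality for each pair of paths. Its
minimizers form a polytope, of dimension $d_{pq}$ say. Define
\be
\gamma=\min_{p\ne q}\gamma_{pq}>0,\qquad
d=\max\{d_{pq}:\gamma_{pq}=\gamma\}.
\ee

\begin{teo}\label{A}
Let all $a_i=1$. In both classes, for every pattern $\cE$ and all indices
$\alpha_e\in(0,1]$,
\be\label{mainA}
P(S)\asymp S^{\gamma}\ln^{d}(1/S)\ \ \mbox{if }\gamma<1,\qquad
P(S)=S^{1+o(1)}\ \ \mbox{if }\gamma\ge1.
\ee
In the symmetric class, $\gamma$ is the minimum over proper non-empty vertex
sets $U$ of the cut weight $c(U)=\sum_{e\ {\rm leaving}\ U}\alpha_e$, and
$d+1$ is the largest number of strictly nested sets attaining this minimum.
\end{teo}

\begin{teo}\label{B}
Let $H$ be full and symmetric, with all $\alpha_e=b\in(0,1]$ and arbitrary
$a_1\le\dots\le a_N$ in $(0,1]$. Put $\rho_0=(N-1)b+\min(0,a_1+a_2-1)$. Then
\be\label{mainB}
P(S)=S^{\rho_0+o(1)}\ \ \mbox{if }\rho_0\le1,\qquad
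P(S)\asymp S\ \ \mbox{if }\rho_0>1.
\ee
\end{teo}

\subsection{Polar coordinate representation of the level spacing distribution}
\label{polar}

As in \cite{GR}, homogeneity allows us to do the radial integration. Put
\be
d\nu=\prod_i|h_i|^{a_i-1}dh_i\prod_e|x_e|^{\alpha_e-1}dx_e,\qquad
F(s)=\nu\{\|H\|_\infty\le1,\ \delta(H)\le s\},
\ee
where $\|H\|_\infty=\max|H_{ij}|$. Write $H=r\Theta$ with
$\|\Theta\|_\infty=1$. Then $d\nu=r^{A-1}dr\,d\sigma(\Theta)$ with
$A=\sum a_i+\sum\alpha_e$. The discriminant is a non-zero polynomial, so
$\delta(\Theta)>0$ almost everywhere. Let $f$ be the density of $H$ with
respect to $\nu$. With $r=S/\delta(\Theta)$ we have
\be\label{polarP}
S\,P(S)=\int r^Af(r\Theta)\,d\sigma,\qquad
A\,F(S)=\int\min(1,r)^A\,d\sigma .
\ee
The first formula fixes the version of the density that we use.

By (\ref{index}), ${\bf 1}_{r\le c_0}\lesssim f(r\Theta)\lesssim e^{-c_0r}$.
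The upper bound gives $SP(S)\lesssim F(S)$. For any $K\ge1$,
\[
AF(KS)\le K^A\int_{r\le c_0}r^Ad\sigma+\sigma\{r>c_0\},\qquad
\sigma\{r>c_0\}\le c_0^{-A}AF(S).
\]
Hence, with constants independent of $K$,
\be
K^{-A}\big[F(KS)-c_0^{-A}F(S)\big]\lesssim S\,P(S)\lesssim F(S).
\ee
Let $\kappa>0$. Taking for $K$ a large constant, or $K=S^{-\epsilon}$ with
$\epsilon$ arbitrarily small, we obtain respectively
\be\label{FtoP}
\begin{aligned}
F(s)\asymp s^\kappa L^d\ &\Longrightarrow\ P(S)\asymp S^{\kappa-1}\ln^d(1/S),\\
F(s)=s^{\kappa+o(1)}\ &\Longrightarrow\ P(S)=S^{\kappa-1+o(1)}.
\end{aligned}
\ee
It thus suffices to estimate $F$. From now on all matrix elements range over
$[-1,1]$ unless stated otherwise, and $\nu$ also denotes the product measure
on any subset of them.

\subsection{The probability of weak coupling}

For a path $\omega$ let $x_\omega$ be the product of its elements. Put
\be
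\Pi_{pq}=\max_{\omega:p\to q}|x_\omega|,\qquad T_{pq}=\sqrt{\Pi_{pq}\Pi_{qp}} .
\ee
We claim that
\be\label{weak}
\nu\{T_{pq}\le s\}\asymp s^{\gamma_{pq}}L^{d_{pq}}.
\ee
Substitute $|x_e|=e^{-w_e}$. The left hand side becomes a constant times
$\int_{L\mathcal K}e^{-\alpha\cdot w}dw$, where $\mathcal K$ is the feasible
set of (\ref{LP}). Let $V(r)$ be the volume of the part of $\mathcal K$ where
$\alpha\cdot w\le\gamma_{pq}+r$.

The polyhedron $\mathcal K$ is the convex hull of its vertices plus the
positive orthant. So this part lies within distance $O(r)$ of the optimal
face. It also contains that face plus the cube
$[0,r/\sum\alpha_e]^{|\cE|}$. Therefore $V(r)\asymp r^{|\cE|-d_{pq}}$ for
$r\le1$, and $V(r)\lesssim r^{|\cE|}$ for $r\ge1$. Now (\ref{weak}) follows
from
\[
\int_{L\mathcal K}e^{-\alpha\cdot w}dw
=L^{|\cE|}e^{-\gamma_{pq}L}\int_0^\infty Le^{-Lr}V(r)\,dr .
\]

For $0<\theta<1$ we shall need
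$J(s)=\sum_{p\ne q}\int\min(1,s/T_{pq})^\theta d\nu$. Since
$\min(1,s/T)^\theta=\theta\int_1^\infty k^{-\theta-1}{\bf 1}_{T\le ks}\,dk$,
equation (\ref{weak}) gives
\be\label{J}
J(s)\lesssim s^\gamma L^d\ \ \mbox{if }\gamma<\theta,\qquad
J(s)\lesssim s^\theta\ \ \mbox{if }\gamma>\theta .
\ee

\subsection{The effective two-level matrix}
\label{effective}

In this subsection all $a_i=1$. For an index set $I$ with complement $R$,
introduce the Schur complement
\be
W_I(z)=H_{II}-z-H_{IR}(H_{RR}-z)^{-1}H_{RI}.
\ee
Its inverse is the block $G_{II}$ of $G=(H-z)^{-1}$, and
$\det(H-z)=\det(H_{RR}-z)\det W_I(z)$. For $I=\{p,q\}$ we write
\be\label{W}
W_I=\begin{pmatrix}u&t_{pq}\\ t_{qp}&v\end{pmatrix},\qquad \tau=t_{pq}t_{qp}.
\ee
Here $u-h_p$, $v-h_q$, $t_{pq}$ and $t_{qp}$ do not depend on $h_p,h_q$.
Expansion of the cofactor gives
\be\label{paths}
t_{pq}(z)\det(H_{RR}-z)=\sum_{\omega:p\to q}(-1)^{|\omega|-1}x_\omega
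\det(H-z)_{\omega^c},
\ee
where $|\omega|$ is the number of steps and $\omega^c$ is the set of vertices
not visited.

{\em Cancellations in (\ref{paths}) are rare.}
For $\theta<1$ and $y$ in a bounded interval we have
$\int|\xi y+\zeta|^{-\theta}dy\lesssim\max(|\xi|,|\zeta|)^{-\theta}$. By
iteration, a polynomial $f$ that is affine in each variable satisfies, on a
bounded box,
\be\label{affine}
\int|f|^{-\theta}\lesssim|\mbox{any one coefficient of }f|^{-\theta}.
\ee
We apply this to the right hand side of (\ref{paths}), with $z=E$ real and
bounded, in the variables $h_r-E$, $r\in R$.

Let $K=2(N!)^2$. Choose the path $\omega$ maximizing
$K^{-|\omega|}|x_\omega|$, and number its vertices $0,\dots,\ell$. Comparison
with a shortcut shows that
\[
|H_{ij}|\le K^{-1}\prod_{k=i}^{j-1}|H_{k,k+1}|\qquad\mbox{for }j\ge i+2 .
\]
Let $\omega'\ne\omega$ be another path from $p$ to $q$ within these vertices.
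Its first deviation from $\omega$ is such a shortcut, and its forward steps
together cover every interval $[k,k+1]$. As all elements have modulus at most
one, $|x_{\omega'}|\le|x_\omega|/K$.

Only $\omega$ and these paths $\omega'$ contribute to the coefficient of
$\prod_{r\in\omega^c}(h_r-E)$. The path $\omega$ contributes $\pm x_\omega$.
There are at most $N!$ paths $\omega'$, each multiplied by a determinant of
modulus at most $N!$. So this coefficient has modulus at least
$|x_\omega|/2\ge K^{-N}\Pi_{pq}/2$. Since $\det(H_{RR}-E)$ is bounded,
(\ref{affine}) gives
\be
\int|t_{pq}(E)|^{-\theta}dh_R\lesssim\Pi_{pq}^{-\theta}.
\ee
By the Cauchy--Schwarz inequality,
$\int|\tau|^{-\theta/2}dh_R\lesssim T_{pq}^{-\theta}$. Consequently, uniformly
for bounded real $E$,
\be\label{key}
\int\min\big(1,s/\sqrt{|\tau(E)|}\big)\,d\nu(h_R,x)\lesssim J(s).
\ee

{\em Weak coupling produces small spacings.}
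Take $p,q$ with $\gamma_{pq}=\gamma$ and $d_{pq}=d$. Restrict to the region
\be\label{region}
h_r\in[\tfrac12,1]\ \ (r\in R),\qquad |x_e|\le\eta_0,
\ee
with a small constant $\eta_0$. For complex $|z|\le\frac14$ we then have
$\|(H_{RR}-z)^{-1}\|\le8$, $|u'(z)+1|\le\frac12$ and $|v'(z)+1|\le\frac12$.
By (\ref{paths}) we also have $|\tau(z)|\lesssim T_{pq}^2$.

Suppose that $T_{pq}\le s$ and $|u(E)|,|v(E)|\le s$ for some
$E\in[-\frac18,\frac18]$. On the circle $|z-E|=Ks$, with $K\ge4$, both $u$
and $v$ differ from $E-z$ by at most $3Ks/4$. By Rouch\'e's theorem each has
one zero inside. For a large constant $K$ we have $|uv|>|\tau|$ on the circle,
so $\det W_I$ has two zeros inside. Thus $H$ has two eigenvalues within $Ks$
of $E$.

For given $H$ such values of $E$ have measure $O(s)$. For given $E$ the
conditions on $h_p,h_q$ have measure $4s^2$. Integration over $E$ yields
\be\label{lower}
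F(2Ks)\gtrsim s\,\nu\{T_{pq}\le s,\ |x_e|\le\eta_0\}\gtrsim s^{1+\gamma}L^d .
\ee
The last step uses (\ref{weak}) and the rescaling $x\to\eta_0x$, which does
not increase $T_{pq}$. The bound (\ref{lower}) holds in both classes.

\section{Non-normal real matrix ensembles with a regular diagonal}

\subsection{Level spacing distribution: general}

In this section all $a_i=1$ and $\frac12<\theta<1$. We first translate a
cluster of eigenvalues into a small determinant.

Let $z$ not be an eigenvalue. Order the distances $|\la_j-z|$ as
$\varrho_1\le\dots\le\varrho_N$, and put $\varrho_{N+1}=\infty$. Given
$k_0\le N$, let $k\ge k_0$ be the first index with
$\varrho_{k+1}\ge2^{N+1}\varrho_k$. Then $\varrho_k\lesssim\varrho_{k_0}$.

In the $k$-th elementary symmetric function of the numbers $1/(\la_j-z)$, the
term formed by the $k$ nearest eigenvalues dominates. The function therefore
has modulus at least $(2\varrho_1\cdots\varrho_k)^{-1}$. It also equals
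$\sum_{|I|=k}\det G_{II}$. Hence
\be\label{cluster}
|\det W_I(z)|\lesssim\varrho_1\cdots\varrho_k\quad\mbox{for some $I$ with }|I|=k .
\ee
Note that $\det W_I$ is affine in each $h_i$, $i\in I$, with leading
coefficient one.

Now let $|\la-\la'|\le s$ for two eigenvalues. By complex conjugation we may
assume $\im\la\ge0$. We bound separately the parts of $F(s)$ with
$\im\la\le10s$ and with $\im\la>10s$.

\subsection{Pairs close to the real axis}

Let $\im\la\le10s$. For all real $E$ in an interval of length $2s$ we have
$\varrho_2\le12s$, and we apply (\ref{cluster}) with $k_0=2$. This part of
$F(s)$ is therefore at most $s^{-1}$ times the integral, over bounded $E$, of
the measure of the resulting events.

If $k\ge3$, then $|\det W_I(E)|\lesssim s^3$. By (\ref{affine}) this event has
measure $O(s^{3\theta})$, and it contributes $O(s^{3\theta-1})$ to $F$.

If $k=2$, we use in addition $|\tr G|\le N/\varrho_1$. In the notation
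(\ref{W}) the event is
\be\label{event}
|uv-\tau|\lesssim s^2,\qquad |(uv-\tau)\,\tr G|\lesssim s .
\ee
By symmetry in $p,q$ it suffices to treat the part with $|u|\le|v|$.

Fix $r\in[\frac12,1]$ and change variables by multiplying row $p$ of $H-E$ by
$r$. This changes $\nu$ by a bounded factor and keeps the non-diagonal
elements in $[-1,1]$. It multiplies $u$ and $\det W_I$ by $r$ and divides
$G_{pp}$ by $r$. It leaves $v$ and the other $G_{ii}$ unchanged. Since
$G_{pp}\det W_I=v$, in the new variables the event implies
\[
|u|\le|v|,\qquad|uv-\tau|\lesssim s^2,\qquad
\Big|rv+\det W_I\sum_{i\ne p}G_{ii}\Big|\lesssim s .
\]

We now average over $r$. The last condition holds for a set of $r$ of measure
$O(\min(1,s/|v|))$. For fixed $v$, the first two confine $u$ to a set of
measure $O(\min(|v|,s^2/|v|))$, which is empty unless
$v^2\ge|\tau|-Cs^2$. Integration over $h_p,h_q$, that is over $u,v$, gives at
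most a constant times
\[
\int_{v^2\ge|\tau|-Cs^2}\min\Big(|v|,\frac{s^2}{|v|}\Big)
\min\Big(1,\frac s{|v|}\Big)dv
\lesssim s^2\min\Big(1,\frac{s}{\sqrt{|\tau|}}\Big).
\]
By (\ref{key}) the event (\ref{event}) has measure $O(s^2J(s))$. It
contributes $O(sJ(s))$ to $F$.

\subsection{Pairs away from the real axis}

Let $\im\la>10s$. For every $z$ in the disc $|z-\la|\le s$ we have
$\eta=\im z>9s$ and $\varrho_2\le2s$. The conjugate pair gives $N\ge4$ and
$\varrho_4\le3\eta$. So (\ref{cluster}) with $k_0=4$ yields
\be\label{cevent}
|\det W_I(z)|\lesssim s^2\eta^{k-2},\qquad k=|I|\ge4 .
\ee

Fix $z$ and $I$. Multiply each row $i\in I$ of $H-z$ by $r_i\in[\frac12,1]$,
and take the rescaled non-diagonal elements as new variables. Again $\nu$
changes by a bounded factor. The determinant is multiplied by $\prod r_i$. In
the new variables it depends on $r_i$ and $h_i$ only through
$y_i=r_i(h_i-z)$, and it is affine in each $y_i$ with leading coefficient one.

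The map $(r,h)\mapsto r(h-z)\in\mathbb C$ is injective and has Jacobian
$r\eta$. Thus, for every complex $\zeta$,
\[
\int_{1/2}^1\!dr\int_{-1}^1\!dh\,|r(h-z)-\zeta|^{-2\theta}
\le\frac2\eta\int_{|\im y|\le\eta}|y-\zeta|^{-2\theta}d^2y
\lesssim\eta^{1-2\theta}.
\]
We average over all $r_i$, apply this bound $k$ times, and use Markov's
inequality. The measure of (\ref{cevent}) is then at most a constant times
\[
(s^2\eta^{k-2})^{2\theta}\eta^{k(1-2\theta)}
=s^{4\theta}\eta^{k-4\theta}\lesssim s^{4\theta}.
\]
Integrating over bounded $z$ and dividing by the area $\pi s^2$ of the disc,
we find a contribution $O(s^{4\theta-2})$ to $F$.

\subsection{Level spacing distribution: small $S$ behaviour}

Since $3\theta-1\ge4\theta-2$, we have proved
\be\label{upperNN}
F(s)\lesssim sJ(s)+s^{4\theta-2}.
\ee
If $\gamma<1$, choose $\theta>(3+\gamma)/4$. Then (\ref{J}) and (\ref{lower})
give $F(s)\asymp s^{1+\gamma}L^d$. If $\gamma\ge1$, letting $\theta$ approach
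one gives $F(s)\le s^{2-o(1)}$.

It remains to show $F(s)\gtrsim s^2$. Choose a directed cycle, of length
$\ell$, and two of its vertices $p,q$. Consider the box (\ref{region}) with
$|h_p|,|h_q|\le\eta_0$. By Gershgorin's theorem two eigenvalues $\la,\la'$ lie
in $|z|\le\frac18$, and the others lie in $|z|\ge\frac38$. Contour integration
on $|z|=\frac14$ shows that $\Delta=(\la-\la')^2$ is a real Lipschitz function
on this box.

At a diagonal matrix with $h_p\ne h_q$ we have $\Delta>0$. Next take
$h_p=h_q=0$ and $h_r=\frac34$, with only the elements of the cycle non-zero.
The small eigenvalues solve $z^2(\frac34-z)^{\ell-2}=\pm\prod x_e$. We choose
the signs so that the right hand side is negative, and then $\Delta<0$.

Hence the box contains two balls of equal radius on which $\Delta$ has
opposite signs. Each segment joining corresponding points of the balls
contains an interval of length $\gtrsim s^2$ on which $|\Delta|\le s^2$. The
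density of $\nu$ is at least one, so Fubini's theorem gives
$F(s)\gtrsim s^2$. With (\ref{FtoP}), this proves Theorem \ref{A} in the
non-normal class.

If the pattern and the indices are symmetric, $\alpha_{ij}=\alpha_{ji}$, then
$\gamma=2c_*$, where $c_*=\min_Uc(U)$. Indeed, $w=2$ on the edges leaving a
minimizing $U$ shows $\gamma\le2c_*$. Conversely, the max-flow min-cut theorem
gives a flow of value $c_*$ from $p$ to $q$ in the undirected graph with
capacities $\alpha_e$. This flow and its reverse together load each directed
edge by at most $\alpha_e$. Therefore
$\alpha\cdot w\ge c_*(D_{pq}+D_{qp})\ge2c_*$.

For $N=2$ we obtain $\rho=\min(1,2\alpha_{12},2\alpha_{21})$. In particular
the exponent $\rho=1$ of \cite{GR} does not require Gaussian elements.

\section{Symmetric real matrix ensembles with various distributions of the
matrix elements}

\subsection{Reduction to two levels}
\label{reduction}

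In this subsection the $a_i$ are arbitrary. Let $|\la-\la'|\le s$, and let
$\Psi$ be the $N\times2$ matrix of the corresponding orthonormal eigenvectors.
By the Cauchy--Binet formula there is a pair $I=\{p,q\}$ with
$|\det\Psi_I|\ge1/N$. As $\|\Psi_I\|\le1$, both singular values of $\Psi_I$
are at least $1/N$. At $z=\la+is$ we get
\[
\im G_{II}\ge\frac{\Psi_I\Psi_I^T}{2s}\ge\frac1{2N^2s},
\qquad\mbox{hence}\quad\|W_I(z)\|\le2N^2s .
\]
Diagonalizing $H_{RR}$, with eigenvalues $\epsilon_k$, we can write
\[
W_I(z)=H_{II}-z-\sum_k\frac{f_kf_k^T}{\epsilon_k-z},\qquad f_k\in\mathbb R^2 .
\]
The trace of the imaginary part gives
$\sum_k|f_k|^2/|\epsilon_k-z|^2\le4N^2$.

Let $E$ be real, with $|E-\la|\le s$ and $|E-\epsilon_k|\ge s/(2N)$ for all
$k$. Such $E$ fill a set of measure at least $s$. For them
$|\epsilon_k-z|\le(1+4N)|\epsilon_k-E|$, and therefore
\[
\|W_I(E)-W_I(z)\|\le2s\Big(1+\sum_k
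\frac{|f_k|^2}{|\epsilon_k-E||\epsilon_k-z|}\Big)\lesssim s .
\]
We conclude that
\be\label{red}
F(s)\le\frac1s\sum_{|I|=2}\int_{|E|\le N+1}\nu\{\|W_I(E)\|\le Cs\}\,dE .
\ee

Conversely, if $\|W_I(E)\|\le s$, then $G_{II}(E)$, and hence $G(E)$, has two
singular values of size at least $1/s$. So two eigenvalues lie within $s$ of
$E$. Take $I\in\cE$, $|E|\le\frac18$ and the region (\ref{region}). The
condition $\|W_I(E)\|\le s$ holds when $h_p$, $h_q$ and $H_{pq}$ lie in
suitable intervals of length $\asymp s$. The density of $\nu$ is at least one.
Integration over $E$ as in (\ref{lower}) thus gives
\be\label{lower2}
F(s)\gtrsim s^2 .
\ee

\subsection{Regular diagonal, singular couplings}
\label{cuts}

Let all $a_i=1$. In (\ref{red}), the integration over $h_p,h_q$ gives a factor
$O(s^2)$. The remaining condition $|t_{pq}|\le Cs$ has measure $O(J(s))$ by
(\ref{key}). So $F(s)\lesssim sJ(s)$. Together with (\ref{J}), (\ref{lower}),
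(\ref{lower2}) and (\ref{FtoP}), this proves (\ref{mainA}) in the symmetric
class.

We now identify $\gamma$ and $d$. Under the normalized measure $\nu$, the
lengths $w_e=-\ln|x_e|$ are independent exponential variables with rates
$\alpha_e$, and $T_{pq}=e^{-D_{pq}}$. Consider the set $U$ of vertices within
a given distance of $p$. Because exponential variables have no memory, this
set grows as a Markov chain \cite{Kul}. It stays at $U$ for an exponential
time of rate $c(U)$ and then absorbs a neighbouring vertex.

Thus $D_{pq}$ is a finite mixture of sums of independent exponential
variables, with rates $c(U_1),c(U_2),\dots$ along chains
$\{p\}=U_1\subset U_2\subset\cdots$ that avoid $q$. Such a sum exceeds $L$
with probability $\asymp L^{j-1}e^{-c_{\min}L}$, where $c_{\min}$ is the
smallest rate and $j$ its multiplicity.

A set $U$ with $c(U)=c_*$ is connected, since otherwise one of its components
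would have smaller cut weight. Hence every nested family of minimizing sets
occurs in one of the chains, for suitable $p,q$. If $m$ is the largest size of
such a family, it follows that
$\sum_{p\ne q}\nu\{T_{pq}\le s\}\asymp s^{c_*}L^{m-1}$. Comparison with
(\ref{weak}) gives $\gamma=c_*$ and $d=m-1$. This completes the proof of
Theorem \ref{A}.

As an example, let $H_{ij}$ have index $b$ for $0<|i-j|\le M$ and vanish for
$|i-j|>M$, where $M\le N-1$. For $M=1$ the sets $\{1,\dots,k\}$ give $m=N-1$.

For $M\ge2$, every cut splits some group of $M+1$ consecutive vertices, and so
contains at least $M$ edges. If it contains exactly $M$, all of them meet one
vertex. The graph without this vertex is connected, so the cut isolates it.
Both end vertices have $M$ neighbours, and thus $c_*=Mb$ and $m=2$. For
$Mb<1$ we obtain
\be
P(S)\asymp S^{b}\ln^{N-2}(1/S)\ \ (M=1),\qquad
P(S)\asymp S^{Mb}\ln(1/S)\ \ (M\ge2).
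\ee

\subsection{Singular diagonal and singular couplings}

We turn to Theorem \ref{B}. Put $n=N-2$.

{\em Lower bounds.}
The density of $\nu$ only increases when the $a_i$ decrease. So (\ref{lower})
gives $F(s)\gtrsim s^{1+(N-1)b}$, and (\ref{lower2}) gives $F(s)\gtrsim s^2$.
For a third bound take $I=\{1,2\}$ and, within (\ref{region}),
\[
|h_1|,|h_2|,|H_{12}|\le s,\qquad|H_{1r}|,|H_{2r}|\le\sqrt s\quad(r\in R).
\]
Then $\|W_I(0)\|\lesssim s$, and this set has measure
$\asymp s^{a_1+a_2+b+nb}$. Altogether
\be\label{lowerB}
F(s)\gtrsim s^{1+\min(1,\rho_0)} .
\ee

{\em Upper bound.}
In (\ref{red}) fix $I=\{p,q\}$, $E$ and $H_{RR}$. The symmetric matrix
$\Gamma=(H_{RR}-E)^{-1}$ has $|\det\Gamma|\gtrsim1$. Let
${\bf x},{\bf y}\in\mathbb R^n$ be the parts of rows $p,q$ belonging to $R$,
and put
\[
X={\bf x}^T\Gamma{\bf x},\qquad Y={\bf y}^T\Gamma{\bf y},\qquad
Z={\bf x}^T\Gamma{\bf y}.
\]
For $r,r'\in[\frac12,1]$ take $\sqrt r\,{\bf x}$, $\sqrt{r'}\,{\bf y}$ and
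$\sqrt{rr'}H_{pq}$ as new variables. This changes $\nu$ by a bounded factor.
In the new variables, $\|W_I(E)\|\le Cs$ implies
\[
|r(h_p-E)-X|\le Cs,\qquad|r'(h_q-E)-Y|\le Cs,\qquad|H_{pq}-Z|\le Cs .
\]

The $h_p$-integral is $\lesssim s(|E+X/r|+s)^{a_p-1}$. Put $\epsilon=|E|+s$.
The average over $r$ is $\lesssim s(|X|+\epsilon)^{a_p-1}$. For
$|X|\le|E|/4$ this follows from $|E+X/r|\ge|E|/2$, and otherwise from
$\int_{1/2}^1|E+X/r|^{a_p-1}dr\lesssim|X|^{a_p-1}$. Treating $h_q$ in the same
way and integrating over $H_{pq}$, we bound the measure of the event by a
constant times
\be\label{three}
s^3\int(|X|+\epsilon)^{a_p-1}(|Y|+\epsilon)^{a_q-1}(|Z|+s)^{b-1}
d\nu({\bf x},{\bf y}).
\ee
Let $0\le\theta\le1-\max(a_p,a_q)$ and $0\le\phi\le1-b$. Since
$|X-Y|\le2\max(|X|,|Y|)$, the expression (\ref{three}) is at most a constant
times
\be\label{four}
s^{2+b+\phi}\,\epsilon^{a_p+a_q+\theta-2}
\int|X-Y|^{-\theta}|Z|^{-\phi}d\nu({\bf x},{\bf y}).
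\ee

{\em The last integral is bounded uniformly in $\Gamma$ if $\theta+\phi<nb$.}
The weight $|x|^{b-1}$ on $[-1,1]$ is at most a constant times the density of
$\sigma\xi$, where $\xi$ is standard normal and $\sigma$ is independent with
density $\propto\sigma^{b-1}$ on $(0,2)$. We may therefore give the $2n$
components of $({\bf x},{\bf y})$ this law. Consider the characteristic
function
\[
\Phi(k)=\big\langle\exp\big(ik_1(X-Y)+2ik_2Z\big)\big\rangle .
\]
The quadratic form in the exponent has the matrix
\[
Q=\begin{pmatrix}k_1\Gamma&k_2\Gamma\\k_2\Gamma&-k_1\Gamma\end{pmatrix},\qquad
|\det Q|=|k|^{2n}(\det\Gamma)^2\gtrsim|k|^{2n}.
\]
Let $\Lambda={\rm diag}(\sigma_j)$, and let $q_j$ be the eigenvalues of
$\Lambda Q\Lambda$. For $0<b'<b$, the Gaussian average at fixed $\sigma_j$ has
modulus
\[
\prod_j(1+4q_j^2)^{-1/4}\le\prod_j|q_j|^{-b'/2}
=|\det Q|^{-b'/2}\prod_j\sigma_j^{-b'} .
\]
Since $\langle\sigma^{-b'}\rangle<\infty$, we get
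$|\Phi(k)|\lesssim\min(1,|k|^{-nb'})$.

Choose $b'<b$, $\theta'\in(\theta,1)$ and $\phi'\in(\phi,1)$ with
$\theta'+\phi'\le nb'$. Then
$|\Phi(k)|\lesssim\min(1,|k_1|^{-\theta'})\min(1,|k_2|^{-\phi'})$. We majorize
indicator functions by Gaussians. With independent standard normal
$\xi_1,\xi_2$ this gives, for all $s_1,s_2>0$,
\[
{\rm Prob}\{|X-Y|\le s_1,\ 2|Z|\le s_2\}
\le e\,\big\langle|\Phi(\xi_1/s_1,\xi_2/s_2)|\big\rangle
\lesssim\min(1,s_1)^{\theta'}\min(1,s_2)^{\phi'} .
\]
Summation over dyadic values of $s_1,s_2$ proves the claim. For
$\theta=\phi=0$ the integral is trivially bounded, which covers $n=0$.

We insert (\ref{four}) into (\ref{red}) and integrate over $E$. The pair $I$
contributes at most a constant times
\be\label{final}
s^{\,b+\phi+\min(1,\,a_p+a_q+\theta)},
\ee
with an extra factor $L$ only if $a_p+a_q+\theta=1$.

Put $a=\min(1,a_p+a_q)$. Choose $\theta\in[0,1-a]$ and $\phi\in[0,1-b]$,
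subject to the condition just found, with $\theta+\phi$ arbitrarily close to
$\min(nb,\,2-a-b)$. The exponent in (\ref{final}) then approaches
$\min(2,\,a+(N-1)b)\ge1+\min(1,\rho_0)$.

If $\rho_0>1$, then $nb>2-a-b$. In this case take $\phi=1-b$. Take $\theta=0$
if $a_p+a_q>1$, and otherwise take $\theta$ slightly larger than $1-a_p-a_q$.
Then (\ref{final}) is $O(s^2)$ with no logarithm. Together with
(\ref{lowerB}) and (\ref{FtoP}), this proves Theorem \ref{B}.

For $N=2$ and $a_1+a_2\neq1$, the half difference of the diagonal elements has
index $1-\mu_a=\min(1,a_1+a_2)$. Our exponent then reduces to the value
$1-\mu_a-\mu_b$ of \cite{GR}. For general $N$, the exponent is negative, so
that small spacings are enhanced, exactly when $a_1+a_2+(N-1)b<1$.

\section{Tridiagonal matrix with positive non-diagonal elements}

Consider the non-normal class with the tridiagonal pattern and all $a_i=1$.
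Let the $2N-2$ non-diagonal elements be positive, with (\ref{index}) required
for $x>0$ only. Section \ref{polar} and the bound (\ref{lower}) remain valid
with $\nu$ restricted to positive $x_e$.

The matrix $H$ is similar to the symmetric tridiagonal matrix with the same
diagonal and with couplings $\sqrt{H_{i,i+1}H_{i+1,i}}$. The argument leading
to (\ref{red}) is deterministic and applies to this matrix. Its effective
coupling $t_{pq}$ equals $\pm T_{pq}$ divided by the determinant of the block
strictly between $p$ and $q$, shifted by $E$. This determinant is bounded, so
\[
|t_{pq}|\gtrsim T_{pq}\ge T_{1N}=\prod_ex_e^{1/2}.
\]
Hence $F(s)\lesssim s\,\nu\{T_{1N}\le Cs\}$, which matches (\ref{lower}). For
the pair $1,N$ the constraint in (\ref{LP}) is simply $\sum_ew_e\ge2$. From
(\ref{weak}) and (\ref{FtoP}) we obtain the following law, in which the
exponent is not capped at one.

\begin{teo}\label{C}
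In this ensemble let $\alpha$ be the smallest non-diagonal index, attained by
$j$ elements. Then $P(S)\asymp S^{2\alpha}\ln^{j-1}(1/S)$. For regular
elements, $P(S)\asymp S^2\ln^{2N-3}(1/S)$.
\end{teo}

For $N=2$ this is the law $S^2\ln(1/S)$ of \cite{GR,GR0}, now without the
Gaussian assumption.

\section{Discussion and conclusions}

The fractional repulsion found in \cite{GR} persists in every dimension, but
its exponent is in general not the two-dimensional one. With a regular
diagonal, a small spacing arises either from an accidental near degeneracy or
from a near decoupling of the matrix. The first mechanism gives $\rho=1$, the
second gives $\rho=\gamma$, and the more probable one prevails. In a band
matrix $\gamma$ depends on the bandwidth but not on $N$. In a full symmetric
matrix it grows with $N$, and linear repulsion is restored once
$(N-1)(1-\mu_b)>1$. Dropping the symmetry $H_{ij}=H_{ji}$ doubles $\gamma$. A
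singular diagonal adds a third mechanism, in which two levels are both drawn
to zero energy.

All our results concern $S\to0$ at fixed $N$. We have not followed the
dependence of the constants on $N$, so we make no claim about the unfolded
spacing distribution at $N=\infty$. We have not determined the logarithmic
factors in the two cases stated with $o(1)$. Singular diagonal elements in
sparse or non-normal matrices also remain to be treated.

\end{document}
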